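# On the absence of embedded eigenvalues for the hydrogen atom in a constant magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for all but countably many strengths of a constant magnetic field, the hydrogen atom has no eigenvalue at or above the ionization threshold in any sector of fixed angular momentum. For the atom with finite nuclear mass moving across the field, where no angular momentum is conserved, we exclude embedded eigenvalues for all fields and pseudomomenta outside a countable union of analytic curves. No Fermi Golden Rule is assumed, and the size of the field and of the energy is unrestricted. The proof continues a persistent embedded eigenvalue through the Landau thresholds into the discrete spectrum, where an explicit weak field computation rules it out.

## 1. Introduction

We consider the Hamiltonian of the hydrogen atom in a constant magnetic field,
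$$
H(b,f)=-\Delta+b^2\rho^2+2\sigma bL+2bfx_1+\frac{f^2}{1-\sigma^2}-\frac2r\qquad\text{in }L^2(\mathbb R^3). \tag{1.1}
$$
Here $x=(x_1,x_2,z)$ has cylindrical coordinates $(\rho,\theta,z)$, $r=|x|$ and $L=-i\partial_\theta$. The field points along the $z$ axis and has strength $2b>0$.

Operator (1.1) is the two-body Hamiltonian after separation of the center of mass, in Rydberg units for the reduced mass and without the constant kinetic energy along the field, see Avron, Herbst and Simon [5]. If $M_1>M_2$ are the two masses and $K_\perp$ is the conserved pseudomomentum across the field, then
$$
\sigma=\frac{M_1-M_2}{M_1+M_2},\qquad |f|=\frac{2|K_\perp|}{M_1+M_2}.
$$
We fix an arbitrary $\sigma\in(0,1)$.

For $f=0$ the operator commutes with $L$. We denote by $H_m(b)$ its restriction to $\mathcal H_m=\ker(L-m)$, $m\in\mathbb Z$. On $\mathcal H_m$ the term $2\sigma bL$ is a constant. So, up to a shift of the energy, $H_m(b)$ is also the usual Zeeman Hamiltonian with a fixed nucleus. We set
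$$
\Sigma_m(b)=2b(1+|m|+\sigma m).
$$
The following facts are standard.

**Proposition 1.1.**

1. $H(b,f)$ is self-adjoint on $\mathcal D=\{u\in H^2(\mathbb R^3):\rho^2u\in L^2\}$, with essential spectrum $[2b,\infty)$. The essential spectrum of $H_m(b)$ is $[\Sigma_m(b),\infty)$.
2. The discrete eigenvalues of $H_m(b)$ accumulate at $\Sigma_m(b)$.
3. These operators have no singular continuous spectrum.

*Proof.* Without the Coulomb term, (1.1) is the sum of $-\partial_z^2$ and of a transversal operator with compact resolvent, whose eigenvalues are listed in Section 2. Since $r^{-1}:\mathcal D\to L^2$ is compact, (1) follows.

Testing on the lowest transversal eigenfunction times functions of $z$ gives a one dimensional operator whose potential is asymptotic to $-2/|z|$. This yields (2).

Dilations in $z$ preserve $\mathcal D$. The first two commutators of $H(b,f)$ with their generator are $-2\partial_z^2$ and $-4\partial_z^2$, up to functions bounded by $C/r$. So the Mourre estimate holds away from the transversal eigenvalues, and (3) follows from [19]. ∎

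Each excited transversal level supports a Rydberg series of approximate bound states. These states lie in the continuum and are expected to autoionize. Our first result says that, for all but countably many fields, none of them is a true bound state.

**Theorem 1.2 (Atom at rest).** *For every $m\in\mathbb Z$ the set*
$$
\{(b,E):\ b>0,\ E\ge\Sigma_m(b),\ E\text{ is an eigenvalue of }H_m(b)\}
$$
*is countable. In the half plane $b>0$ it can accumulate only on the lines $E=\Sigma_m(b)+4bj$, $j=1,2,\dots$. In particular, for all $b$ outside a countable set and all $m$, the spectrum of $H_m(b)$ in $[\Sigma_m(b),\infty)$ is purely absolutely continuous.*

By Proposition 1.1(2), $H(b,0)$ has infinitely many eigenvalues above $2b$, which are protected by the rotational symmetry. Our second result says that motion across the field generically destroys all of them and creates no others.

**Theorem 1.3 (Moving atom).** *The set of $(b,f)\in(0,\infty)\times\mathbb R$ such that $H(b,f)$ has an eigenvalue in $[2b,\infty)$ is contained in a countable union of points and real analytic arcs. For all other $(b,f)$, the spectrum of $H(b,f)$ in $[2b,\infty)$ is purely absolutely continuous.*

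**Remark 1.4.** It follows that, for all but countably many $b$, only countably many $f$ are exceptional. In both theorems, at nonexceptional parameters, every state with spectral support in the continuum leaves every bounded region as $t\to\pm\infty$.

**Remark 1.5.** The line $f=0$ shows that arcs do occur in Theorem 1.3. The exceptional set in Theorem 1.2 is also expected to be nonempty: using quantum defect theory, Friedrich and Wintgen [12] predicted bound states in the continuum at special field strengths. We do not identify the exceptional sets. Theorem 1.3 does not cover equal masses, for which there is an additional reflection symmetry.

The spectral theory of these operators, including dilation analyticity and the symmetry protected eigenvalues, goes back to Avron, Herbst and Simon [4, 5, 6]. Autoionization has been studied numerically, see Friedrich and Chu [11] for the atom at rest and Potekhin and Pavlov [21] for the moving atom.

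The closest rigorous result we know is due to Astaburuaga et al. [3]. They perturb a separable magnetic Hamiltonian by a small axisymmetric potential and show that its embedded eigenvalues become resonances under a Fermi Golden Rule. They verify this rule for a dense set of perturbations. Embedded eigenvalues off the Landau levels are also known to be absent for small nonnegative short range potentials, see the survey by Bony, Bruneau and Raikov [8]. The general theories of Agmon, Herbst and Skibsted [2] and of Agmon, Herbst and Maad Sasane [1] need a Golden Rule or a sufficiently rich space of perturbations. None of these results decides the question for the Coulomb potential itself. We know of no earlier proof of the absence of embedded eigenvalues for even one of the operators $H_m(b)$ or $H(b,f)$.

As in Colin de Verdière [9], Phillips and Sarnak [20] and Hillairet and Judge [14] for hyperbolic surfaces with cusps, we start from an alternative: either embedded eigenvalues occur for countably many parameters, or there is an analytic branch of them. The strategy of following such a branch to a degenerate limit is that of [14]. Continuation across a threshold to an explicitly solvable value of a parameter is also used by Cuccagna and Maeda [10], to prove that a nonlinear Golden Rule constant is generically nonzero.

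Here we let the field decrease. The branch crosses all the Landau thresholds below it and ends at a bound state of the field free atom. Along the way, its eigenfunction keeps decaying in $z$ faster than the lowest Landau channel does. We show by Kato's inequality that this forces a certain asymptotic amplitude of the limiting state to vanish, and then we compute that amplitude. For the moving atom and a limiting state of angular momentum $m$, the computation takes place at order $|m|$ in $f$. It plays the role of a Golden Rule of order $|m|$, and its outcome is formula (7.8).

## 2. The rescaled operator

The dilation $x\mapsto b^{-1/2}x$ shows that $H(b,f)$ is unitarily equivalent to $b\,\mathbf H(Z,F)$, where $Z=b^{-1/2}$, $F=Zf$ and
$$
\mathbf H(Z,F)=-\partial_z^2+h_F-\frac{2Z}r,\qquad h_F=-\partial_{x_1}^2-\partial_{x_2}^2+\rho^2+2\sigma L+2Fx_1+\frac{F^2}{1-\sigma^2}. \tag{2.1}
$$
A translation in $x_1$ and a multiplication by a plane wave in $x_2$ transform $h_F$ into $h_0$. So $h_F$ has compact resolvent, Schwartz eigenfunctions, and eigenvalues
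$$
2+2(1+\sigma)n_++2(1-\sigma)n_-,\qquad n_\pm=0,1,2,\dots
$$
We treat two cases together.

- **(R)** $F$ is frozen at $0$, and all functions have a fixed angular momentum $m$.
- **(M)** $F\in\mathbb R$, and there is no restriction on the functions.

The *thresholds* $\tau_0<\tau_1<\cdots$ are the distinct eigenvalues of $h_F$ in the case at hand. They do not depend on $(Z,F)$. In case (R) we have $\tau_j=\Sigma_m(1)+4j$, and in case (M) we have $\tau_0=2$.

**Notation 2.1.**

1. $\tau(E)$ is the smallest threshold strictly larger than $\max(E,\tau_0)$.
2. For $a>0$ we set $L^2_a=\{u:\cosh(az)u\in L^2\}$ and $\mathcal D_a=\{u:\cosh(az)u\in\mathcal D\}$.
3. $\|\cdot\|$ is the $L^2$ norm, and $L^{2,N}$ is the space with norm $\|(1+r)^Nu\|$.

We will often use the localization identity
$$
\langle wu,(H-E)wu\rangle=\operatorname{Re}\langle w^2u,(H-E)u\rangle+\|u\nabla w\|^2. \tag{2.2}
$$
It holds in the sense of forms for both (1.1) and (2.1), when $u\in\mathcal D$ and $w$ is a real bounded Lipschitz function of $(\rho,z)$.

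**Definition 2.2.** An eigenfunction of $\mathbf H(Z,F)$ with eigenvalue $E$ is *fast* if it belongs to $\mathcal D_a$ for some $a>0$ with $E+a^2>\tau_0$. For $H(b,f)$ and $H_m(b)$ we use the same definition with $b\tau_0$ in place of $\tau_0$. The two definitions correspond under the dilation.

The next two propositions are proved in Section 4.

**Proposition 2.3 (Decay).** *Every eigenfunction of $\mathbf H(Z,F)$ with eigenvalue $E\ge\tau_0$ is fast. Every fast eigenfunction belongs to $\mathcal D_a$ for all $a>0$ with $E+a^2<\tau(E)$.*

For $a>0$ let
$$
\begin{aligned}
\Omega_a&=\{(Z,F,E):\ Z>0,\ E+a^2>\tau_0,\ E+a^2\text{ is not a threshold}\},\\
\mathcal N_a&=\{(Z,F,E)\in\Omega_a:\ \mathbf H(Z,F)-E\text{ has nontrivial kernel in }\mathcal D_a\}.
\end{aligned}
$$
Let $\mathcal N$ be the set of $(Z,F,E)$ that admit a fast eigenfunction. It is the union of the $\mathcal N_a$ with $a$ rational.

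If $E_0\notin\{\tau_1,\tau_2,\dots\}$, then $\tau(E)$ is constant near $E_0$. Proposition 2.3 then gives
$$
\mathcal N=\mathcal N_a\ \text{ for $E$ near $E_0$},\qquad\text{whenever }\max(E_0,\tau_0)<E_0+a^2<\tau(E_0). \tag{2.3}
$$

**Proposition 2.4 (Local structure).** *The set $\mathcal N_a$ is a closed real analytic subset of $\Omega_a$. Freeze one of the variables $Z,F$ and call the other one $t$. Near a nonisolated point $(t_0,E_0)$, the corresponding slice of $\mathcal N_a$ is a finite union of graphs $E=E(t)$, with $E(t)$ real analytic in a full neighborhood of $t_0$ and $E(t_0)=E_0$. Along each graph there is an eigenfunction $\psi(t)\ne0$ which is analytic with values in $\mathcal D_a$.*

## 3. Continuation argument and proof of Theorems 1.2 and 1.3

The theorems follow from three propositions. The first is proved in Section 5 and the other two in Section 7.

**Proposition 3.1 (Continuation).** *Fix $F$, and suppose that the corresponding slice of some $\mathcal N_a$ has a nonisolated point. Then there are an integer $n\ge1$ and a function $E(Z)$, defined for all large $Z$, such that*
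$$
(Z,F,E(Z))\in\mathcal N\qquad\text{and}\qquad\lim_{Z\to\infty}Z^{-2}E(Z)=-n^{-2}.
$$

**Proposition 3.2 (Weak field, atom at rest).** *Fix $m$ and $n$. There is no sequence $b\to0$ along which $H_m(b)$ has fast eigenfunctions with eigenvalues tending to $-n^{-2}$.*

**Proposition 3.3 (Weak field, moving atom).** *Fix $n$. There is no sequence $b\to0$ with the following two properties.*

1. *For each $b$ there are $a>0$ and an analytic map $f\mapsto(E(f),\psi(f))\in\mathbb R\times\mathcal D_a$, defined near $f=0$, with*
$$
H(b,f)\psi(f)=E(f)\psi(f),\qquad\psi(0)\ne0,\qquad E(0)+a^2>2b.
$$
2. *$E(0)\to-n^{-2}$ as $b\to0$.*

We also need a compactness lemma. Here and below we omit the index of a sequence.

**Lemma 3.4.** *Let $b\to0$, $f\to0$ and $E\to e<0$. Let $u\in\mathcal D$ be bounded in $L^2$, with $g:=(H(b,f)-E)u\to0$ in every $L^{2,N}$. Then a subsequence of $u$ converges in every $L^{2,N}$ to an element of $\ker(-\Delta-2/r-e)$. In particular, if $\|u\|=1$, then $e=-n^{-2}$ for some integer $n\geq 1$.*

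*Proof.* Since $\pm2bL\le-\Delta+b^2\rho^2$, we have
$$
H(b,f)+2/r\ge(1-\sigma)(-\Delta)-f^2/(1-\sigma).
$$
By Hardy's inequality, $u$ is bounded in $H^1$.

We also have $H(b,f)+2/r\ge0$. Apply (2.2) with $w=(R+\min(r,T))^N$, and split the Coulomb term at $r=R$. This gives
$$
\Big(|E|-\frac{N^2}{R^2}-\frac2R\Big)\|wu\|^2\le C_{R,N}\|u\|_{H^1}^2+\|wu\|\,\|wg\|.
$$
Fix $R$ large and let $T\to\infty$. Then $u$ is bounded in every $L^{2,N}$. By Rellich's theorem a subsequence converges in all these spaces. The limit lies in $H^1$ and solves the limiting equation. ∎

*Proof of Theorem 1.2.* We are in case (R). By Propositions 3.1 and 3.2, all points of each $\mathcal N_a$ are isolated. Hence $\mathcal N$ is countable. Since $\mathcal N_a$ is closed in $\Omega_a$, (2.3) shows that $\mathcal N$ can accumulate in $Z>0$ only where $E\in\{\tau_1,\tau_2,\dots\}$. By Proposition 2.3, $\mathcal N$ contains all the eigenvalues $E\ge\tau_0$. We conclude by scaling back and using Proposition 1.1(3). ∎

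*Proof of Theorem 1.3.* We are in case (M). We first claim that the slice of $\mathcal N$ at fixed $F$ is countable for all but countably many $F$.

Suppose not. Then Proposition 3.1 applies to uncountably many $F$. For each $n$ fix a compact interval $I_n\subset(-\infty,0)$ which has $-n^{-2}$ in its interior and contains no other hydrogen level. There are then integers $n,J$ and an infinite set $\mathcal F\subset[-J,J]$ with the following property: for every $F\in\mathcal F$ and every $Z\ge J$, there is $E\in Z^2I_n$ with $(Z,F,E)\in\mathcal N$.

By Lemma 3.4, the eigenvalues $E\in Z^2I_n$ of $\mathbf H(Z,F)$ satisfy $Z^{-2}E\to-n^{-2}$ as $Z\to\infty$, uniformly for $|F|\le J$. Fix any $Z\geq J$ so large that they all lie in the interior of $Z^2I_n$, and let
$$
X=\{(F,E)\in[-J,J]\times Z^2I_n:\ (Z,F,E)\in\mathcal N\}.
$$
This set is infinite, and it is compact by (2.3). Let $X'$ consist of the points of $X$ that are not isolated in the slice of $\mathcal N$ at $Z$. Then $X'$ is compact and nonempty. By (2.3) and Proposition 2.4, its projection on the $F$ axis is also open in $[-J,J]$. So this projection contains $F=0$.

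Proposition 2.4 now gives, for every large $Z$, an analytic family of fast eigenfunctions near $F=0$ with eigenvalues in $Z^2I_n$. This contradicts Proposition 3.3 and proves the claim.

A real analytic set is a countable union of connected real analytic submanifolds, see [7]. Decompose each $\mathcal N_a$, $a\in\mathbb Q$, in this way, and consider on each piece the projection $(Z,F,E)\mapsto(Z,F)$. Its rank is at most one everywhere. Otherwise its image would contain an open set, against the claim.

By the constant rank theorem, the points of rank one are mapped onto countably many analytic arcs. The points of rank zero form an analytic set. Decomposing this set in turn, we see that its image is countable. Since $(Z,F)\mapsto(b,f)$ is an analytic diffeomorphism, Propositions 2.3 and 1.1(3) complete the proof. ∎

## 4. Proof of Propositions 2.3 and 2.4

The first lemma is a bound of the type proved by Froese and Herbst [13]. We give a direct proof, because we need to include threshold eigenvalues and to track the dependence on $Z$.

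**Lemma 4.1.** *Fix $F$, $j\ge1$ and $a>0$. There are constants $C_1,C_2$ such that, for every $Z>0$, every eigenfunction $\psi$ of $\mathbf H(Z,F)$ with eigenvalue $E\in[\tau_{j-1},\tau_j-4a^2]$ satisfies*
$$
\|e^{a(|z|-R)_+}\psi\|\le C_2\|\psi\|,\qquad R=C_1(1+Z). \tag{4.1}
$$
*Moreover $\psi\in\mathcal D_a$.*

*Proof.* Regard $\psi$ as a function of $z$ with values in $L^2(\mathbb R^2)$. Let $P$ be the spectral projection of $h_F$ for $(-\infty,\tau_j)$, which has finite rank. Take a normalized eigenfunction $e$ of $h_F$ in the range of $P$. Its eigenvalue $\lambda$ satisfies $\lambda\le E$. For $z>0$ the function $y(z)=\langle e,\psi(z)\rangle$ solves
$$
y''+qy=g,\qquad q=E-\lambda+\frac{2Z}z,\qquad g=2Z\Big\langle e,\Big(\frac1z-\frac1r\Big)\psi(z)\Big\rangle.
$$
Since
$$
0\le\frac2z-\frac2r\le\frac{\rho^2}{z^3}\qquad(z>0), \tag{4.2}
$$
we have $|g(z)|\le CZz^{-3}\|\psi(z)\|$.

Set $G=(|y|^2+|y'|^2/q)^{1/2}$. As $q>0$ and $q'<0$,
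$$
(G^2)'=\frac{2\operatorname{Re}(\overline{y'}g)}q-\frac{q'|y'|^2}{q^2}\ge-2G|g|q^{-1/2}.
$$
Moreover $1/q\le z/(2Z)$ and $y,y'\in L^2$, so $\liminf_{z\to\infty}G=0$. Hence
$$
|y(z)|\le CZ^{1/2}\int_z^\infty s^{-5/2}\|\psi(s)\|\,ds.
$$
The analogous bound holds for $z<0$. The weight $w=\exp\big(a\min\{(|z|-R)_+,T\}\big)$ is nondecreasing in $|z|$, so the Cauchy–Schwarz inequality gives
$$
\|wP\psi\|^2_{L^2(|z|>R)}\le CZR^{-3}\|w\psi\|^2. \tag{4.3}
$$

Let $\varphi=\zeta w\psi$, where $\zeta=\min\{(|z|-R)_+,1\}$. By (2.2),
$$
\langle\varphi,(\mathbf H-E)\varphi\rangle\le a^2\|\varphi\|^2+C\|\psi\|^2.
$$
On the other hand $h_F\ge\tau_j-(\tau_j-\tau_0)P$, so that by (4.3)
$$
\langle\varphi,(\mathbf H-E)\varphi\rangle\ge\Big(4a^2-\frac{2Z}R\Big)\|\varphi\|^2-CZR^{-3}\big(\|\varphi\|^2+\|\psi\|^2\big).
$$
For $C_1$ large we get $\|\varphi\|\le C\|\psi\|$. Letting $T\to\infty$ yields (4.1).

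Now (2.2) bounds $w\psi$ in the form domain, uniformly in $T$. So $\partial_z\psi\in L^2_a$, and then $\mathbf H(\cosh(az)\psi)\in L^2$ in the sense of distributions. Since $C_0^\infty$ is a core, $\psi\in\mathcal D_a$. ∎

**Lemma 4.2.** *If $a>0$, $E\in\mathbb R$ and $E+a^2$ is not a threshold, then $\mathbf H(Z,F)-E:\mathcal D_a\to L^2_a$ is Fredholm.*

*Proof.* After conjugation by $\cosh(az)$ we have to consider
$$
T=-(\partial_z-a\tanh(az))^2+h_F-E-2Z/r:\ \mathcal D\to L^2.
$$
Let $T_\pm=-(\partial_z\mp a)^2+h_F-E$. Expanding in eigenfunctions of $h_F$ and taking the Fourier transform in $z$, we turn $T_\pm$ into multiplication by
$$
\xi^2\pm2ia\xi+\tau_j-E-a^2.
$$
By hypothesis its modulus is at least $c(1+\xi^2+\tau_j)$, with $c>0$. So $T_\pm:\mathcal D\to L^2$ are invertible.

Choose smooth $\chi_\pm(z)$ with $\chi_+^2+\chi_-^2=1$ and $\chi_\pm=1$ near $\pm\infty$. Up to the Coulomb term, $\chi_\pm T-T_\pm\chi_\pm$ and $T\chi_\pm-\chi_\pm T_\pm$ are of first order in $\partial_z$, with coefficients tending to zero as $|z|\to\infty$. They are therefore compact from $\mathcal D$ to $L^2$. Hence $\sum_\pm\chi_\pm T_\pm^{-1}\chi_\pm$ is a two-sided inverse of $T$ modulo compact operators. ∎

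*Proof of Proposition 2.3.* The first assertion follows from Lemma 4.1 with $\tau_j=\tau(E)$ and $a$ small.

For the second, let $a>0$ range over the interval where $\max(E,\tau_0)<E+a^2<\tau(E)$. On this interval $T$ is Fredholm and norm continuous in $a$, so its index is constant. The kernel of $\mathbf H-E$ in $\mathcal D_a$ can only shrink as $a$ grows. The cokernel is identified with the space of distributional solutions $v$ such that $v/\cosh(az)\in L^2$, so it can only grow. Hence both dimensions are constant, and the kernel does not depend on $a$. A fast eigenfunction lies in this kernel for one $a$ in the interval, and so it does for all of them. ∎

*Proof of Proposition 2.4.* The family $\mathbf H(Z,F)-E:\mathcal D_a\to L^2_a$ is holomorphic in $(Z,F,E)\in\mathbb C^3$, and it is Fredholm near every point of $\Omega_a$. The Lyapunov–Schmidt reduction identifies its kernel, locally and holomorphically, with the kernel of a finite holomorphic matrix $M(Z,F,E)$. So $\mathcal N_a$ is locally the set of real points of a complex analytic set, defined by minors of $M$.

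Consider the complex slice through $(t_0,E_0)$. If $t$ is real and $(t,E)$ belongs to it, then $E$ is real, because $\mathcal D_a\subset\mathcal D$ and $\mathbf H$ is self-adjoint. In particular the slice does not contain the line $t=t_0$. Its germ at a nonisolated point is therefore a finite union of curves with Puiseux expansions
$$
E=E_0+\sum_{l\ge1}e_l(t-t_0)^{l/p}.
$$
All determinations must be real, both for $t>t_0$ and for $t<t_0$. Thus $e_l$ and $e_le^{i\pi l/p}$ are real for every $l$, and only integer powers occur. This is Rellich's argument, see [16, Ch. II].

Finally, along such a graph $M$ has a nonzero kernel vector over the field of meromorphic germs in $t$. Multiplying it by a power of $t-t_0$ makes it holomorphic and nonzero at $t_0$. This gives $\psi(t)$. ∎

## 5. Proof of Proposition 3.1

Call a *branch* a real analytic function $E(Z)$ on an open interval whose graph lies locally in the slice of some $\mathcal N_a$. By Proposition 2.4 a branch exists, and every branch locally carries an analytic family of eigenfunctions. Differentiating the eigenvalue equation gives
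$$
ZE'(Z)=-V,\qquad V:=2Z\langle\psi,r^{-1}\psi\rangle>0, \tag{5.1}
$$
for a normalized eigenfunction $\psi$ with eigenvalue $E(Z)$. We extend a branch to the right as far as possible, to an interval $(Z_1,Z_2)$.

*Step 1: $Z_2=\infty$.* Otherwise $E(Z)$ decreases to a finite limit $E_2$ as $Z\uparrow Z_2$. Choose $a>0$ with
$$
\max(E_2,\tau_0)<E_2+a^2<\tau(E_2).
$$
For $E$ slightly larger than $E_2$ we have $\tau(E)=\tau(E_2)$, even if $E_2$ is a threshold. By Proposition 2.3 the graph lies in $\mathcal N_a$ for all $Z$ close to $Z_2$. So $(Z_2,E_2)$ is a nonisolated point of the slice of $\mathcal N_a$. By Proposition 2.4 and the identity theorem, the branch coincides with one of the analytic graphs through this point. It then extends beyond $Z_2$, a contradiction.

*Step 2: $E(Z)<\tau_0$ for large $Z$.* Otherwise $E(Z)$ decreases to some $E_\infty\ge\tau_0$. For large $Z$, Lemma 4.1 applies with $\tau_j=\tau(E_\infty)$ and a fixed $a$. It gives $\|z\psi\|\le CZ$.

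If $V\le1$, then $\langle\psi,h_F\psi\rangle\le E+1$. Since $h_F\ge(1-\sigma)\rho^2+2Fx_1$, this implies $\|\rho\psi\|\le C$. By Jensen's inequality,
$$
V\ge2Z/\langle\psi,r\psi\rangle\ge c>0.
$$
So in all cases $V\ge\min(1,c)$, and (5.1) forces $E(Z)\to-\infty$. This is a contradiction.

*Step 3: the limit.* Let $D=\tau_0-E>0$, so that $ZD'=V$. From $\mathbf H+2Z/r\ge\tau_0$ we get $V\ge D$. Hence $D\ge cZ$ for large $Z$. The same lower bound and (2.2) with $w=\min(r,T)$ give
$$
D\|w\psi\|^2\le1+2Z\|w\psi\|.
$$
Therefore $\|r\psi\|\le C$. The virial theorem, for dilations in all three variables, reads
$$
\|\nabla\psi\|^2=\tfrac12V+\|\rho\psi\|^2+F\langle\psi,x_1\psi\rangle=\tfrac12V+O(1).
$$
Since $|\langle\psi,L\psi\rangle|\le\|\rho\psi\|\,\|\nabla\psi\|$, the identity $E=\langle\psi,\mathbf H\psi\rangle$ yields $D=\frac12V+O(V^{1/2})$. As $V\ge cZ$, we conclude that
$$
ZD'/D=2+O(Z^{-1/2}).
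$$
So $Z^{-2}D$ has a finite positive limit. By Lemma 3.4, with $b=Z^{-2}$ and $f=F/Z$, this limit equals $n^{-2}$ for some integer $n$. ∎

## 6. Amplitudes of the field free bound states

Fix $n\ge1$. For $0\le k\le n-1$ let $\mathcal E_k$ be the space of functions $U(\rho,z)$ such that
$$
Ue^{ik\theta}\in\ker(-\Delta-2/r+n^{-2}).
$$
Let $\Pi_k$ be the orthogonal projection onto $\mathcal E_k$ in $L^2(\rho\,d\rho\,dz)$.

**Lemma 6.1.** *There are linear functionals $\mathcal A_k$ on $\mathcal E_k$ with the following properties.*

1. *For $U\in\mathcal E_k$ and $z\to+\infty$,*
$$
\begin{aligned}
\int_0^\infty U\rho^{k+1}d\rho&=z^ne^{-z/n}\big(\mathcal A_k(U)+O(z^{-1})\big),\\
\int_0^\infty|U|(z+\rho^2)\rho^{k+1}d\rho&=O(z^{n+1}e^{-z/n}).
\end{aligned}
$$
2. *If $U\in\mathcal E_k$ is an eigenvector of $\Pi_k\rho^2\Pi_k$, then $\mathcal A_k(U)\ne0$.*
3. *If $k\le n-2$ and $U\in\mathcal E_{k+1}$, then $\mathcal A_k(\Pi_k\rho U)=\frac32\mathcal A_{k+1}(U)$.*

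*Proof.* We use the parabolic coordinates $\xi=(r+z)/n$ and $\eta=(r-z)/n$. Then $\rho=n\sqrt{\xi\eta}$, and $\rho\,d\rho\,dz$ is a constant multiple of $(\xi+\eta)\,d\xi\,d\eta$.

Let $\ell_i^k(t)=t^{k/2}e^{-t/2}p_i^k(t)$ be the Laguerre functions, orthonormal in $L^2(0,\infty)$. We fix their signs so that the polynomial $p_i^k$, of degree $i$, has leading coefficient $(i!(i+k)!)^{-1/2}$. They satisfy
$$
t\,\ell_i^k=\sqrt{(i+1)(i+k+1)}\,\ell_{i+1}^k+(2i+k+1)\,\ell_i^k+\sqrt{i(i+k)}\,\ell_{i-1}^k, \tag{6.1}
$$
$$
\sqrt t\,\ell_i^{k+1}=\sqrt{i+k+1}\,\ell_i^k+\sqrt{i+1}\,\ell_{i+1}^k. \tag{6.2}
$$
Set $N=n-1-k$. The functions
$$
\Phi_{k,j}=\ell_{N-j}^k(\xi)\,\ell_j^k(\eta),\qquad0\le j\le N,
$$
form an orthogonal basis of $\mathcal E_k$, see [18, §37]. By (6.1), each has squared norm $2n$ for the measure $(\xi+\eta)\,d\xi\,d\eta$.

(1) At fixed $z>0$ we have $\xi=2z/n+\eta$ and
$$
\Phi_{k,j}\,\rho^{k+1}d\rho=n^{k+1}e^{-z/n}(z+n\eta)\,\xi^kp_{N-j}^k(\xi)\,\eta^kp_j^k(\eta)\,e^{-\eta}\,d\eta.
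$$
Apart from $e^{-z/n}$, this is a polynomial in $z$ of degree $n-j$. Also $\rho^2\le Cz(1+\eta)^2$ for $z\geq1$. Both estimates follow, with
$$
\mathcal A_k(\Phi_{k,0})=n^{k+1}\Big(\frac2n\Big)^{n-1}\sqrt{\frac{k!}{N!\,(n-1)!}},\qquad\mathcal A_k(\Phi_{k,j})=0\quad(j\ge1). \tag{6.3}
$$

(2) The matrix of $\Pi_k\rho^2\Pi_k$ in this basis is a positive multiple of
$$
\iint(\xi^2\eta+\xi\eta^2)\,\Phi_{k,j}\Phi_{k,j'}\,d\xi\,d\eta.
$$
By (6.1) this vanishes for $|j-j'|\ge2$ and is positive for $|j-j'|=1$. This tridiagonal structure is well known, see Braun [17]. An eigenvector of such a matrix has a nonzero component with $j=0$, and (6.3) applies.

(3) By (6.2), the integral
$$
\iint(\xi+\eta)\sqrt{\xi\eta}\,\Phi_{k,0}\Phi_{k+1,j}\,d\xi\,d\eta
$$
vanishes for $j\ge1$. For $j=0$, by (6.1) and (6.2), it equals
$$
\sqrt N(3N+2k+1)\sqrt{k+1}+\sqrt N\sqrt{k+1}\,(k+2)=3n\sqrt{N(k+1)}.
$$
So the coefficient of $\Phi_{k,0}$ in $\Pi_k\rho\,\Phi_{k+1,j}$ is $\frac32n\sqrt{N(k+1)}\,\delta_{j0}$. By (6.3),
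$$
\mathcal A_{k+1}(\Phi_{k+1,0})=n\sqrt{N(k+1)}\,\mathcal A_k(\Phi_{k,0}),
$$
and (3) follows. ∎

## 7. The weak field limit: proof of Propositions 3.2 and 3.3

Let $\varepsilon=\pm1$, $s=\varepsilon\sigma$ and $k\ge0$. Then $(H(b,0)-E)(Ue^{i\varepsilon k\theta})=(\mathcal L_kU)e^{i\varepsilon k\theta}$, where
$$
\mathcal L_k=-\partial_z^2-\partial_\rho^2-\frac1\rho\partial_\rho+\frac{k^2}{\rho^2}+b^2\rho^2+2sbk-\frac2r-E.
$$
Fast decay is a condition at $z=\infty$, and we have no bound on it that is uniform as $b\to0$. The next lemma shows that it nevertheless constrains the limit.

**Lemma 7.1.** *Fix $s$ and integers $0\le k_0\le\mu\le n-1$. Let $b\to0$ and $E\to-n^{-2}$, and define $\kappa>0$ by*
$$
\kappa^2=2b+2b(1+s)k_0-E.
$$
*Suppose that for each $b$ there are $a>\kappa$ and functions $U_k$, with $U_ke^{ik\theta}\in\mathcal D_a$, such that*
$$
\mathcal L_kU_k=b\rho\,U_{k+1}\quad(k_0\le k\le\mu),\qquad U_{\mu+1}=0. \tag{7.1}
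$$
*Suppose also that $U_k\to U_k^0\in\mathcal E_k$ in every $L^{2,N}$. Then*
$$
\sum_{k=k_0}^\mu c_k\,\mathcal A_k(U_k^0)=0,\qquad\text{where }c_k=\frac1{(k-k_0)!\,(2+2s)^{k-k_0}}>0.
$$

*Proof.* All integrals are with respect to $\rho\,d\rho\,dz$. Put $g_k=\rho^ke^{-b\rho^2/2}$. A direct computation gives
$$
\begin{aligned}
\mathcal L_k(g_kw)&=g_k\big(\mathcal M_k+2b(1+s)(k-k_0)\big)w,\\
\mathcal M_k&=-\partial_z^2-\partial_\rho^2-\frac{2k+1}\rho\partial_\rho+2b\rho\,\partial_\rho+\kappa^2-\frac2r.
\end{aligned}
$$

*Step 1: an identity and an inequality.* Let $w$ be a smooth function of $(\rho^2,z)$, supported in $z\ge1$. Assume that $w$ and its derivatives up to order two are bounded by $e^{\kappa z}$ times a polynomial. Since $a>\kappa$ and $g_k$ is Gaussian, truncation shows that we may test (7.1) against $c_kg_kw$. We sum over $k$ and use
$$
\rho g_k=g_{k+1},\qquad 2(1+s)(k-k_0)c_k=c_{k-1}\quad(k>k_0).
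$$
The coupling terms cancel, and we obtain
$$
\sum_kc_k\int U_k\,g_k\,\mathcal M_kw=0. \tag{7.2}
$$

For $z>0$, the function $\rho^{-k}U_k$ is smooth on $\mathbb R^{2k+2}\times(0,\infty)$, with $\rho$ the radius in the first factor. On such functions $\rho^{-k}\mathcal L_k\rho^k$ acts as $-\Delta$ plus a real potential. Kato's inequality $\Delta|v|\ge\operatorname{Re}\big(\overline{\operatorname{sgn}v}\,\Delta v\big)$, see [15], therefore gives $\mathcal L_k|U_k|\le b\rho|U_{k+1}|$ weakly. The same summation yields
$$
\sum_kc_k\int|U_k|\,g_k\,\mathcal M_kw\le0\qquad\text{if }w\ge0. \tag{7.3}
$$

*Step 2: an approximate solution and a barrier.* Let $\nu=1/\kappa$, so that $\nu\to n$. Set
$$
W=e^{\kappa z}z^{-\nu},\qquad Y=Wd,\qquad d=\frac{7n^3}z+\frac{n\rho^2}{z^2},\qquad q=\frac2z-\frac2r.
$$
Then
$$
\begin{aligned}
W^{-1}\mathcal M_kW&=q-\frac{\nu(\nu+1)}{z^2},\\
W^{-1}\mathcal M_kY&=\Big(q-\frac{\nu(\nu+1)}{z^2}\Big)d-2\Big(\kappa-\frac\nu z\Big)\partial_zd-\partial_z^2d-\frac{4(k+1)n}{z^2}+\frac{4bn\rho^2}{z^2}.
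\end{aligned}
$$
The terms $qd$ and $4bn\rho^2/z^2$ are nonnegative. Put
$$
p=-\partial_zd=\frac{7n^3}{z^2}+\frac{2n\rho^2}{z^3},
$$
and note that $d\le zp$ and $\partial_z^2d\le3p/z$. There is $R_0\geq 1$, depending only on $n$, such that for small $b$ and $z\ge R_0$
$$
W^{-1}\mathcal M_kY\ge\Big(2\kappa-\frac{\nu^2+3\nu+3}z\Big)p-\frac{4n^2}{z^2}\ge\frac pn-\frac{4n^2}{z^2}=\frac{3n^2}{z^2}+\frac{2\rho^2}{z^3}.
$$
For small $b$ we also have $\nu(\nu+1)\le3n^2$. By (4.2) we conclude that
$$
\mathcal M_kY\ge|\mathcal M_kW|\qquad\text{for }z\ge R_0\text{ and all }\rho. \tag{7.4}
$$

*Step 3: passage to the limit.* Fix a smooth $\chi_0\ge0$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $R\ge R_0$ let $\chi=\chi_0(z-R)$. Then
$$
\mathcal M_k(\chi w)=\chi\mathcal M_kw-Bw,\qquad Bw=\chi''w+2\chi'\partial_zw.
$$
Using in turn (7.2) with $w=\chi W$, then (7.4), and then (7.3) with $w=\chi Y$, we get
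$$
\begin{aligned}
\Big|\sum_kc_k\int U_kg_k\,BW\Big|&=\Big|\sum_kc_k\int U_kg_k\,\chi\mathcal M_kW\Big|\\
&\le\sum_kc_k\int|U_k|g_k\,\chi\mathcal M_kY\le\sum_kc_k\int|U_k|g_k\,BY.
\end{aligned}
$$
The first and last members involve only the slab $R\le z\le R+1$, with weights of polynomial growth in $\rho$. So we may let $b\to0$ at fixed $R$. This replaces $U_k$, $g_k$ and $W$ by $U_k^0$, $\rho^k$ and $e^{z/n}z^{-n}$.

Now let $R\to\infty$. On the slab,
$$
BW=W\big(\chi''+2\chi'/n+O(R^{-1})\big),\qquad|BY|\le CWz^{-2}(z+\rho^2).
$$
By Lemma 6.1(1), the first member tends to $\frac2n\big|\sum_kc_k\mathcal A_k(U_k^0)\big|$, while the last is $O(R^{-1})$. ∎

**Lemma 7.2.** *Let $b\to0$, and let $Ue^{im\theta}$ be normalized eigenfunctions of $H(b,0)$ with eigenvalues $E\to-n^{-2}$, where $m$ may depend on $b$. Along a subsequence, $m$ is constant, $\mu:=|m|\le n-1$, and*
$$
E=-n^{-2}+2\sigma bm+O(b^2). \tag{7.5}
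$$
*Moreover $U\to U^0\in\mathcal E_\mu$ in every $L^{2,N}$, and $\mathcal A_\mu(U^0)\ne0$.*

*Proof.* By Lemma 3.4 a subsequence converges to a normalized eigenfunction of $-\Delta-2/r$ with eigenvalue $-n^{-2}$. So $m$ is eventually constant and $\mu\le n-1$. Applying $\Pi_\mu$ to the equation gives
$$
(E+n^{-2}-2\sigma bm)\,\Pi_\mu U=b^2\,\Pi_\mu\rho^2U.
$$
Since $\Pi_\mu U\to U^0\ne0$, we obtain (7.5), and $U^0$ is an eigenvector of $\Pi_\mu\rho^2\Pi_\mu$. Now use Lemma 6.1(2). ∎

In the two remaining proofs $\mu=|m|$, and $\varepsilon$ is the sign of $m$, with $\varepsilon=1$ if $m=0$.

*Proof of Proposition 3.2.* Suppose that such a sequence exists, and apply Lemma 7.2. For $k_0=\mu$ we have $\kappa^2=\Sigma_m(b)-E$, so that being fast means precisely $a>\kappa$. Lemma 7.1 gives $\mathcal A_\mu(U^0)=0$, a contradiction. ∎

*Proof of Proposition 3.3.* Suppose that such a sequence exists, and write $E=E(0)$. The space $\ker(H(b,0)-E)$ is invariant under rotations about the $z$ axis. If it contained two different angular momenta $m,m'$ along a subsequence, (7.5) would give $2\sigma b(m-m')=O(b^2)$, which is impossible. So, passing to a subsequence,
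$$
\ker(H(b,0)-E)\subset\mathcal H_m\qquad\text{for one fixed }m,\quad|m|\le n-1. \tag{7.6}
$$

Expand $\psi(f)=\sum_jf^j\psi_j$ in $\mathcal D_a$, normalized so that $\|\psi_0\|=1$. Expand also $E(f)-f^2/(1-\sigma^2)=\sum_jf^jE_j$. For $j\geq1$ we have
$$
(H(b,0)-E)\psi_j=-b\rho\,(e^{i\theta}+e^{-i\theta})\psi_{j-1}+\sum_{l=1}^jE_l\psi_{j-l}.
$$
By induction and (7.6), $\psi_j$ contains only angular momenta $m'$ with $|m'-m|\le j$.

For $0\le k\le\mu$, write the component of $\psi_{\mu-k}$ with angular momentum $\varepsilon k$ as
$$
(-1)^{\mu-k}U_ke^{i\varepsilon k\theta}.
$$
This angular momentum is extremal in $\psi_{\mu-k}$, so the sum over $l$ does not contribute to it. Hence the $U_k$ solve (7.1) with $k_0=0$. Furthermore $a^2>2b-E=\kappa^2$.

By Lemma 7.2, along a subsequence, $U_\mu\to U_\mu^0$ with $\mathcal A_\mu(U_\mu^0)\ne0$. We prove convergence of the other components by downward induction, passing to further subsequences. Assume that $U_{k+1}\to U_{k+1}^0\in\mathcal E_{k+1}$ in every $L^{2,N}$. Apply $\Pi_k$ to (7.1), use (7.5) and divide by $b$. Since $\Pi_k\rho^2$ is bounded, we get
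$$
-2s(\mu-k)\,\Pi_kU_k=\Pi_k\rho\,U_{k+1}+O(b)\|U_k\|. \tag{7.7}
$$
If $\|U_k\|\to\infty$ along a subsequence, then by Lemma 3.4 a subsequence of $U_k/\|U_k\|$ converges to a nonzero element of $\mathcal E_k$. By (7.7) this element is annihilated by $\Pi_k$, which is absurd. So $U_k$ is bounded, and Lemma 3.4 and (7.7) give
$$
U_k\to U_k^0=-\frac{\Pi_k\rho\,U_{k+1}^0}{2s(\mu-k)}\qquad\text{in every }L^{2,N}.
$$

By Lemma 6.1(3),
$$
\mathcal A_k(U_k^0)=\frac1{(\mu-k)!}\Big(-\frac3{4s}\Big)^{\mu-k}\mathcal A_\mu(U_\mu^0).
$$
The binomial formula now yields
$$
\sum_{k=0}^\mu c_k\,\mathcal A_k(U_k^0)=\frac{\mathcal A_\mu(U_\mu^0)}{\mu!}\Big(\frac1{2+2s}-\frac3{4s}\Big)^\mu=\frac{\mathcal A_\mu(U_\mu^0)}{\mu!}\Big(-\frac{3+s}{4s(1+s)}\Big)^\mu. \tag{7.8}
$$
Since $0<|s|<1$, this is not zero. This contradicts Lemma 7.1. ∎
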